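\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{Maximal rank embeddings of zero--dimensional schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C20 (13P10, 14B05, 14G17, 14J70).}

\keywords{Polynomial interpolation; Zero--dimensional schemes; Fat points; Prescribed singularities; Positive characteristic.}

\begin{abstract}
In characteristic zero, we find all the triples $(n,d,\ell)$, with $n,d\geq 2$, such that every subscheme of length $\ell$ of the affine $n$--space can be re--embedded with maximal rank in degree $d$. We also give bounds of the optimal order in positive characteristic, and we use them to construct hypersurfaces with prescribed singularities.
\end{abstract}

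\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, let $R:=k[x_1,\ldots,x_n]$ with $n\geq 2$, and let $R_{\leq d}$ be the space of polynomials of degree at most $d$. A zero--dimensional scheme $Z\subset\mathbb{A}^n$ is said to have \emph{maximal rank} in degree $d$ if the restriction map $R_{\leq d}\to H^0(\mathcal{O}_Z)$ has at least one of the following properties:\footnote{A finite subscheme of $\mathbb{P}^n$ always lies in an affine chart, so nothing is lost by working in $\mathbb{A}^n$. On $\mathbb{P}^n$, the two properties read $H^1(\mathcal{I}_Z(d))=0$ and $H^0(\mathcal{I}_Z(d))=0$.}
\begin{enumerate}
\item it is surjective, that is, $Z$ \emph{imposes independent conditions} in degree $d$;
\item it is injective, that is, $Z$ lies on no hypersurface of degree at most $d$.
\end{enumerate}
These properties depend on the embedding. In many questions, only the isomorphism class of $Z$ is given, and $Z$ may be replaced by any \emph{copy}, that is, by any closed subscheme of $\mathbb{A}^n$ isomorphic to $Z$ over $k$. This is the case for multiple points in general position. It is also the case when one looks for a hypersurface with given types of singularities. The basic problem is then to know when a copy of maximal rank exists.

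A reduced scheme always has such a copy. In characteristic zero, so does a curvilinear scheme (cf.~C.~Ciliberto and R.~Miranda \cite{CM}). For unions of double points, the exceptions were listed by J.~Alexander and A.~Hirschowitz \cite{AH1}. They also proved that general points of bounded multiplicities have maximal rank in all sufficiently large degrees \cite{AH2}.

Much less is known when the local structure of $Z$ is arbitrary and is allowed to grow with $d$. In the complex plane, G.-M.~Greuel, C.~Lossen and E.~Shustin \cite{GLS} obtained independent conditions in a degree of order $\sqrt{\ell}$, where $\ell$ is the length, for the schemes attached to topological types of singularities. Shustin \cite{S} then proved estimates of this order for arbitrary schemes in the complex plane. The questions of the best constants and of the extension to higher dimensions were left open (see \cite{S} and the survey \cite{GS}). Here we determine, in every dimension, the exact answer that can be given in terms of the length. We also treat fields of positive characteristic, where the answer turns out to be different.

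\section{Statement of the results}

For $n,d\geq 2$, we consider the two sets of monomials
\begin{eqnarray*}
\Lambda & := & \{x^\beta\ ;\ \beta_1+2\beta_2+\cdots+2\beta_n\leq d+1\},\\
K & := & \{x^\beta\ ;\ \beta_1+\cdots+\beta_{n-1}+2\beta_n\leq 2d-1\}.
\end{eqnarray*}
Since $d+1\leq 2d-1$, we have $\Lambda\subset K$. Counting $\Lambda$ according to the parity of $\beta_1$, and $K$ according to the value of $\beta_n$, we find that their cardinalities are
\begin{equation*}
\lambda(n,d):=\binom{\lfloor d/2\rfloor+n}{n}+\binom{\lceil d/2\rceil+n}{n}
\quad\mbox{and}\quad
\kappa(n,d):=\sum_{i=1}^{d}\binom{2i+n-2}{n-1}
\end{equation*}
respectively. For instance, $\lambda(2,d)=\lfloor (d+3)^2/4\rfloor$ and $\kappa(2,d)=d(d+1)$. When $n$ is fixed and $d\to\infty$, the two numbers are asymptotic to $2^{1-n}\dim R_{\leq d}$ and $2^{n-1}\dim R_{\leq d}$.

\begin{theorem}\label{main}
Let $n,d\geq 2$ and $\ell\geq 1$. Suppose that the characteristic of $k$ is zero or greater than $2d$. Then every subscheme $Z\subset\mathbb{A}^n$ of length $\ell$ has a copy of maximal rank in degree $d$ if and only if
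\begin{equation*}
\ell<\lambda(n,d)\quad\mbox{or}\quad \ell>\kappa(n,d).
\end{equation*}
In the first case the restriction map of this copy is surjective, and in the second case it is injective. In both cases, the copy can be taken to be the image of $Z$ by a polynomial automorphism of $\mathbb{A}^n$.
\end{theorem}

The proof of Theorem \ref{main} occupies sections \ref{basis} and \ref{thresholds}.

A copy of a union of fat points is a union of fat points with the same multiplicities, and independence is an open condition on the positions of the points. On the other hand, two points of multiplicities $\lfloor d/2\rfloor+1$ and $\lceil d/2\rceil+1$ form a scheme of length $\lambda(n,d)$. This scheme meets a line in length $d+2$, so it imposes dependent conditions. Theorem \ref{main} therefore gives the least number of conditions for which Hermite interpolation at general points can fail.

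\begin{corollary}\label{fat}
Under the assumptions of Theorem \ref{main}, general points of $\mathbb{P}^n$ with multiplicities $m_1,\ldots,m_r$ impose independent conditions in degree $d$ whenever
\begin{equation*}
\sum_{i=1}^r\binom{m_i+n-1}{n}<\lambda(n,d).
\end{equation*}
This bound is optimal for all $n,d\geq 2$.
\end{corollary}

In contrast with \cite{AH2}, there is no separate bound on the multiplicities, and $d$ need not be large. We stress that Theorem \ref{main} does not say \emph{which} schemes with length in $[\lambda(n,d),\kappa(n,d)]$ have a copy of maximal rank. That finer question contains the Segre--Harbourne--Gimigliano--Hirschowitz problem, and we do not address it.

In small characteristic, Theorem \ref{main} is false, even for $n=2$. The orders of magnitude, however, do not change.

\begin{theorem}\label{charp}
Let $k$ have any characteristic, let $d\geq 1$, and let $Z\subset\mathbb{A}^n$ have length $\ell\geq 1$. The image of $Z$ by a suitable polynomial automorphism has the following two properties:
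\begin{enumerate}
\item if $d\geq(3n-2)\lfloor\ell^{1/n}\rfloor-n$, it imposes independent conditions in degree $d$;
\item if $\ell>\binom{(3n-2)d}{n}$, it lies on no hypersurface of degree at most $d$.
\end{enumerate}
In characteristic $p>0$, for each power $q$ of $p$, there is a scheme of length $2q^n$ no copy of which imposes independent conditions in degree less than $(n+1)q-n$.
\end{theorem}

Thus, in positive characteristic, the best coefficient of $\ell^{1/n}$ in (1) lies between $2^{-1/n}(n+1)$ and $3n-2$. We have not determined its exact value.

Our last result concerns singularities. Let $\mathfrak{m}$ be the maximal ideal of $k[[x_1,\ldots,x_n]]$. For $f\in\mathfrak{m}^2$, we denote by $\tau(f)$ the \emph{Tjurina number}, that is, the colength of the ideal $(f,\partial_1f,\ldots,\partial_nf)$. It is finite when the singularity $f=0$ is isolated. Two series are \emph{contact equivalent} if they differ by a formal change of coordinates and multiplication by a unit.

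\begin{theorem}\label{sing}
Let $k$ have any characteristic, and let $f_1,\ldots,f_r\in\mathfrak{m}^2$, with $r\geq 1$, have finite Tjurina numbers. If
\begin{equation*}
d\geq 10\,n\,\bigl(\tau(f_1)+\cdots+\tau(f_r)\bigr)^{1/n},
\end{equation*}
then there is a hypersurface of degree $d$ in $\mathbb{P}^n$ with exactly $r$ singular points, at which its local equations are contact equivalent to $f_1,\ldots,f_r$. Moreover, the forms of degree $d$ map onto the direct sum of its Tjurina algebras.
\end{theorem}

Theorems \ref{charp} and \ref{sing} are established in sections \ref{anychar} and \ref{hyp}.

The exponent $1/n$ in Theorem \ref{sing} cannot be lowered. Indeed, take an affine chart containing all the singular points, and apply B\'ezout's theorem to $n$ general linear combinations of the equation and its derivatives. This gives $\sum\tau(f_i)\leq d^n$. Over $\mathbb{C}$, existence theorems with the optimal exponent were proved in \cite{GLS,S} for plane curves, and by Shustin and E.~Westenberger \cite{SW} for simple singularities in any dimension. Our concern in Theorem \ref{sing} is the positive characteristic, where we know of no such result for arbitrary singularities, even for curves. The passage from interpolation to existence follows the pattern of \cite{GLS,S}.

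All three theorems come from one property of monomial bases, Lemma~\ref{key}. It is an analogue, for non--linear automorphisms, of the theorem of A.~Galligo \cite{G} and of D.~Bayer and M.~Stillman \cite{BS} that generic initial ideals are Borel--fixed. Our use of exterior powers is modelled on the proof of that theorem, and the binomial coefficients play the same role as in K.~Pardue's description of Borel--fixed ideals in positive characteristic (cf.~\cite[\S 15.9]{E}).

\section{Monomial bases of minimal weight}\label{basis}

In this section, we attach to a scheme $Z\subset\mathbb{A}^n$ of length $\ell$ a monomial basis which is stable under certain substitutions. The characteristic is arbitrary.

We fix real numbers $w_1,\ldots,w_n$, linearly independent over $\mathbb{Q}$, such that
\begin{equation}\label{weights}
0<w_1<w_2<\cdots<w_n<2w_1.
\end{equation}
The \emph{weight} of a monomial $x^\beta$ is $w(x^\beta):=\sum\beta_iw_i$. Distinct monomials have distinct weights, and only finitely many monomials have weight below a given bound. The weight of a finite set of monomials is the sum of the weights of its elements.

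Put $A:=H^0(\mathcal{O}_Z)$ and let $\pi\colon R\to A$ be the restriction map. We call a set of $\ell$ monomials \emph{admissible} if $\pi\circ\varphi$ maps it onto a basis of $A$ for some $k$--algebra automorphism $\varphi$ of $R$. Admissible sets exist because $\pi$ is onto. We choose an admissible set $B$ of minimal weight, together with a corresponding automorphism $\varphi$, and we set
\begin{equation*}
\psi:=\pi\circ\varphi.
\end{equation*}
The kernel of $\psi$ defines a scheme $Z'$, which is the image of $Z$ by a polynomial automorphism. If $B\subset R_{\leq d}$, then $Z'$ imposes independent conditions in degree $d$. If $B$ contains all the monomials of degree at most $d$, then $Z'$ lies on no hypersurface of degree at most $d$. So it is enough to control the shape of $B$.

\begin{lemma}\label{greedy}
The set $B$ has the following two properties:
\begin{enumerate}
\item every monomial dividing an element of $B$ belongs to $B$;
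\item if $\psi$ maps a set $C\neq B$ of $\ell$ monomials onto a basis of $A$, then $w(C)>w(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\notin B$ be a monomial, and expand $\psi(\mu)$ in the basis $\psi(B)$. Only elements of $B$ lighter than $\mu$ can occur. Otherwise, exchanging a heavier one with $\mu$ would give an admissible set of smaller weight.

Since $\psi$ is a ring homomorphism, it follows that, for any monomial $\nu$, the element $\psi(\mu\nu)$ is a combination of images of monomials lighter than $\mu\nu$. By the same remark, it is then a combination of images of elements of $B$ lighter than $\mu\nu$. Hence $\mu\nu\notin B$, which gives (1).

For (2), let $b_1,\ldots,b_\ell$ and $c_1,\ldots,c_\ell$ be the elements of $B$ and $C$ in order of increasing weight. The independent vectors $\psi(c_1),\ldots,\psi(c_i)$ lie in the span of the $\psi(b)$ with $b\in B$ and $w(b)\leq w(c_i)$. Thus $w(b_i)\leq w(c_i)$ for each $i$. At least one of these inequalities is strict, since $C\neq B$.
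\end{proof}

\begin{lemma}\label{key}
Let $g$ be a monomial which does not involve $x_j$ and satisfies $w(g)>w_j$. Let $\gamma$ be a monomial in which $x_j$ has exponent $a$, and let $1\leq s\leq a$ be such that $\binom{a}{s}\neq 0$ in $k$. If $\gamma\cdot(g/x_j)^s$ belongs to $B$, then so does $\gamma$.
\end{lemma}

\begin{proof}
For a monomial $\mu$, denote by $a(\mu)$ the exponent of $x_j$, and put $\mu^{(i)}:=\mu\cdot(g/x_j)^i$ for $0\leq i\leq a(\mu)$. We have $w(\mu^{(i)})=w(\mu)+i\delta$, where $\delta:=w(g)-w_j>0$.

Suppose that the lemma fails for $g$ and $j$, and take a counterexample $(\gamma,s)$ with $s$ minimal. The set
\begin{equation*}
B':=\bigl(B\setminus\{\gamma^{(s)}\}\bigr)\cup\{\gamma\}
\end{equation*}
has $\ell$ elements and weight $w(B)-s\delta$. We shall get a contradiction by showing that it is admissible.

For $t\in k$, let $\theta_t$ be the automorphism of $R$ which sends $x_j$ to $x_j+tg$ and fixes the other variables. Then
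\begin{equation*}
\theta_t(\mu)=\sum_{i=0}^{a(\mu)}\binom{a(\mu)}{i}\,t^i\,\mu^{(i)}.
\end{equation*}
Order $B'$ in any way, and consider
\begin{equation*}
\Delta(t):=\bigwedge_{\mu\in B'}\psi(\theta_t(\mu)).
\end{equation*}
This is a polynomial in $t$ with values in the line $\bigwedge^\ell A$. The coefficient of $t^s$ is
\begin{equation}\label{coeff}
\sum_{(i_\mu)}\ \Bigl(\,\prod_{\mu\in B'}\binom{a(\mu)}{i_\mu}\Bigr)\,\bigwedge_{\mu\in B'}\psi\bigl(\mu^{(i_\mu)}\bigr),
\end{equation}
where $0\leq i_\mu\leq a(\mu)$ and $\sum i_\mu=s$.

Consider a non--zero term of (\ref{coeff}). Its monomials $\mu^{(i_\mu)}$ are mapped onto a basis of $A$, and their total weight is $w(B')+s\delta=w(B)$. By Lemma \ref{greedy}\,(2), they are precisely the elements of $B$. In particular $\gamma^{(i_\gamma)}\in B$, so $i_\gamma\geq 1$. As $\binom{a}{i_\gamma}\neq 0$, the minimality of $s$ forces $i_\gamma=s$, and all the other $i_\mu$ are zero. Therefore (\ref{coeff}) reduces to the single term
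\begin{equation*}
\pm\binom{a}{s}\bigwedge_{\mu\in B}\psi(\mu),
\end{equation*}
which is not zero. Since $k$ is infinite, there is $t\in k$ with $\Delta(t)\neq 0$. For this value, $\pi\circ\varphi\circ\theta_t$ maps $B'$ onto a basis of $A$, so $B'$ is admissible.
\end{proof}

\section{Maximal rank in degree $d$}\label{thresholds}

In this section, we prove Theorem \ref{main}. We keep the notation of section \ref{basis}.

The integers $1,\ldots,2d$ are now invertible in $k$. By (\ref{weights}) and Lemma \ref{key} with $s=1$, each of the following operations takes an element of $B$ of degree at most $2d$ to another one:
\begin{eqnarray}
\label{linear} && \mbox{replace a factor $x_i$ by $x_j$, where $j<i$;}\\
\label{quadratic} && \mbox{replace a factor $x_1^2$ by $x_j$, where $j\geq 2$.}
\end{eqnarray}
By Lemma \ref{greedy}\,(1), we may also pass to divisors.

\subsection*{The case $\ell<\lambda(n,d)$}
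Suppose that $B$ is not contained in $R_{\leq d}$. Then it contains a monomial of degree exactly $d+1$, and (\ref{linear}) gives $x_1^{d+1}\in B$. Applying (\ref{quadratic}) repeatedly, we obtain all the monomials $x^\beta$ with
\begin{equation*}
\beta_1+2\beta_2+\cdots+2\beta_n=d+1.
\end{equation*}
Every element of $\Lambda$ divides one of these. Thus $\Lambda\subset B$ and $\ell\geq\lambda(n,d)$, contrary to the assumption. Hence $B\subset R_{\leq d}$, and $Z'$ imposes independent conditions.

\subsection*{The case $\ell>\kappa(n,d)$}
Here $B$ is not contained in $K$, so it contains a monomial $x^\beta$ with
\begin{equation*}
\beta_1+\cdots+\beta_{n-1}+2\beta_n\geq 2d.
\end{equation*}
We claim that $x_n^d\in B$. This is clear if $\beta_n\geq d$. Otherwise, passing to a divisor, we may assume that $\beta_1+\cdots+\beta_{n-1}=2(d-\beta_n)$. Then (\ref{linear}) gives $x_1^{2(d-\beta_n)}x_n^{\beta_n}\in B$, and the claim follows from (\ref{quadratic}).

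Starting from $x_n^d$, the operation (\ref{linear}) produces every monomial of degree $d$. Hence $B$ contains all the monomials of degree at most $d$, and $Z'$ lies on no hypersurface of degree at most $d$.

\subsection*{The case $\lambda(n,d)\leq\ell\leq\kappa(n,d)$}
The sets $\Lambda\subset K$ are both closed under taking divisors. Adding to $\Lambda$ the elements of $K\setminus\Lambda$ one at a time, in order of increasing degree, we find a set $M$ with the same property such that
\begin{equation*}
\Lambda\subset M\subset K\quad\mbox{and}\quad |M|=\ell.
\end{equation*}
Let $A_M$ be the quotient of $R$ by the ideal spanned by the monomials outside $M$, and define $A_\Lambda$ in the same way. We show that no copy of $\operatorname{Spec}A_M$ has maximal rank in degree $d$.

Such a copy is given by a surjective homomorphism $\chi\colon R\to A_M$. An affine change of the variables in the source preserves $R_{\leq d}$, so we may assume that all the $\chi(x_i)$ lie in $\mathfrak{n}A_M$, where $\mathfrak{n}:=(x_1,\ldots,x_n)$. Put
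\begin{equation*}
\mathfrak{a}:=(x_n)+\mathfrak{n}^2\quad\mbox{and}\quad\mathfrak{b}:=(x_1^2,x_2,\ldots,x_n).
\end{equation*}

The space $\mathfrak{n}A_M/\mathfrak{a}A_M$ has dimension at most $n-1$. Thus there is a non--zero linear form $h$ with $\chi(h)\in\mathfrak{a}A_M$. The ideal $\mathfrak{a}^d$ is spanned by monomials outside $K$, so $\chi(h^d)=0$. Therefore $\chi$ is not injective on $R_{\leq d}$.

Now let $\chi'$ be the composite of $\chi$ with the projection $A_M\to A_\Lambda$. The space $\mathfrak{n}A_\Lambda/\mathfrak{b}A_\Lambda$ has dimension $1$. After a linear change of the variables in the source, we thus have $\chi'(x_j)\in\mathfrak{b}A_\Lambda$ for all $j\geq 2$. It follows that
\begin{equation*}
\chi'(x^\beta)\in\mathfrak{n}^{\beta_1}\,\mathfrak{b}^{\beta_2+\cdots+\beta_n}A_\Lambda,
\end{equation*}
and the right--hand side is zero when $x^\beta\notin\Lambda$. So $\chi'(R_{\leq d})$ is spanned by the images of the elements of $\Lambda\setminus\{x_1^{d+1}\}$, and its dimension is less than $\dim A_\Lambda$. Therefore $\chi$ is not surjective on $R_{\leq d}$ either.

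The three cases together give Theorem \ref{main}.

\section{Interpolation in arbitrary characteristic}\label{anychar}

In this section, we prove Theorem \ref{charp}, again with the scheme $Z'$ and the set $B$ of section \ref{basis}. The operations (\ref{linear}) and (\ref{quadratic}) are no longer always available. We use instead the following statement.

\begin{lemma}\label{box}
Let $b\geq 1$ be an integer. If $B$ contains a monomial of degree greater than $(3n-2)b-n$, then it contains $(x_1\cdots x_n)^b$.
\end{lemma}

We postpone the proof of Lemma \ref{box} to the end of the section, and first deduce the theorem.

\subsection*{The two bounds}
Take $b:=\lfloor\ell^{1/n}\rfloor$. The monomial $(x_1\cdots x_n)^b$ has $(b+1)^n>\ell$ divisors, so it is not in $B$. By Lemma \ref{box}, all the elements of $B$ have degree at most $(3n-2)b-n$. This proves (1).

There are exactly $\binom{(3n-2)d}{n}$ monomials of degree at most $(3n-2)d-n$. If $\ell$ exceeds this number, Lemma \ref{box} applies with $b=d$. Then $B$ contains $(x_1\cdots x_n)^d$, and hence all the monomials of degree at most $d$. This proves (2).

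\subsection*{Schemes defined by Frobenius powers}
Suppose that $k$ has characteristic $p>0$, let $q$ be a power of $p$, and put
\begin{equation*}
I:=(x_1^{2q},x_2^q,\ldots,x_n^q).
\end{equation*}
The algebra $R/I$ has dimension $2q^n$. Let $\chi\colon R\to R/I$ be any surjective homomorphism. As in section \ref{thresholds}, after an affine change of the variables in the source, $\chi(x_1)$ lies in $\mathfrak{n}/I$ and $\chi(x_j)$ lies in $\mathfrak{b}/I$ for $j\geq 2$. Since the $q$--th power map is additive, we get
\begin{equation*}
\chi(x_1)^{2q}=0\quad\mbox{and}\quad\chi(x_j)^q=0\quad(j\geq 2).
\end{equation*}
Thus $\ker\chi$ contains $I$, and the two ideals are equal because they have the same colength. The monomial $x_1^{2q-1}(x_2\cdots x_n)^{q-1}$ is not congruent modulo $I$ to a polynomial of lower degree. So $\chi$ is not surjective on $R_{\leq d}$ when $d<(n+1)q-n$. This is the last assertion of Theorem \ref{charp}.

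For $n=2$, $q\geq 2$ and $d=3q-3$, the length $2q^2$ is less than $\lambda(2,d)=\lfloor 9q^2/4\rfloor$. Hence Theorem \ref{main} does need an assumption on the characteristic.

\begin{proof}[Proof of Lemma \ref{box}]
Let $x^\alpha\in B$ have degree greater than $(3n-2)b-n$, and put $c_i:=\lfloor\alpha_i/b\rfloor$. Then $(x^c)^b\in B$ and
\begin{equation*}
b\sum_i c_i\ \geq\ \sum_i\alpha_i-n(b-1)\ >\ (2n-2)\,b,
\end{equation*}
so $\sum c_i\geq 2n-1$. Let $t$ be the number of indices $i$ with $c_i=0$. We have $t\leq n-1$, and the sum of the numbers $c_i-1$ over the other indices is at least $n-1+t$. Hence
\begin{equation}\label{surplus}
\sum_{c_i\geq 1}(c_i-1)\geq 2t.
\end{equation}

Suppose that $t\geq 1$, and choose $j$ with $c_j=0$. By (\ref{surplus}), there is a monomial $g$ of degree $2$ dividing $\prod_{c_i\geq 1}x_i^{c_i-1}$. It does not involve $x_j$, and $w(g)\geq 2w_1>w_j$. We apply Lemma \ref{key} to
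\begin{equation*}
\gamma:=(x^c\,x_j/g)^b
\end{equation*}
with $s=a=b$. The binomial coefficient is $1$ and $\gamma\cdot(g/x_j)^b=(x^c)^b$, so $\gamma\in B$.

We may therefore replace $x^c$ by $x^cx_j/g$. This lowers $t$ by $1$ and the left--hand side of (\ref{surplus}) by $2$, so (\ref{surplus}) still holds. After finitely many steps all the $c_i$ are positive, and $(x_1\cdots x_n)^b$ divides an element of $B$.
\end{proof}

\section{Hypersurfaces with prescribed singularities}\label{hyp}

In this section, we prove Theorem \ref{sing}. For $f\in\mathfrak{m}^2$, we write
\begin{equation*}
J(f):=(\partial_1f,\ldots,\partial_nf)\quad\mbox{and}\quad T(f):=(f)+J(f).
\end{equation*}
We need a form of the implicit function theorem of J.-C.~Tougeron \cite{T}. We recall the argument, to make clear that it works in every characteristic.

\begin{lemma}\label{tougeron}
If $f\in\mathfrak{m}^2$ and $g\in\mathfrak{m}\,T(f)^2$, then $f+g$ is contact equivalent to $f$.
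\end{lemma}

\begin{proof}
Write $g=af+g_1$ with $a\in\mathfrak{m}$ and $g_1\in\mathfrak{m}\,J(f)^2$. Dividing $f+g$ by the unit $1+a$, we reduce to the case $g\in\mathfrak{m}\,J(f)^2$. Then $g=(\nabla f)^{T}H\,\nabla f$ for a square matrix $H$ with entries in $\mathfrak{m}$. There is also a matrix $Q(x,\xi)$ of power series such that
\begin{equation*}
f(x+\xi)=f(x)+(\nabla f)^{T}\xi+\xi^{T}Q(x,\xi)\,\xi.
\end{equation*}
Consider the equation
\begin{equation*}
U=H-U^{T}\,Q(x,U\nabla f)\,U,
\end{equation*}
where $U$ is a matrix with entries in $\mathfrak{m}$. The right--hand side is a contraction for the $\mathfrak{m}$--adic distance, so there is a solution $U$. The substitution $x\mapsto x+U\nabla f$ is the identity modulo $\mathfrak{m}^2$, hence is a change of coordinates, and it takes $f$ to $f+g$.
\end{proof}

\subsection*{Choice of the scheme}
The ideal $T=T(f)$ has $n+1$ generators. Thus $T/T^2$ has dimension at most $(n+1)\tau(f)$, and $T^2/\mathfrak{m}T^2$ has dimension at most $\binom{n+2}{2}$. Since $\tau(f)\geq 1$, the colength of $\mathfrak{m}T^2$ is at most
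\begin{equation}\label{colength}
(n+2)\,\tau(f)+\binom{n+2}{2}\ \leq\ \binom{n+3}{2}\tau(f)\ \leq\ 10^{n/2}\,\tau(f).
\end{equation}

Choose distinct points $P_1,\ldots,P_r\in\mathbb{A}^n$, and regard $f_i$ as a formal germ at $P_i$. Let $Z$ be the scheme defined at $P_i$ by the ideal $\mathfrak{m}\,T(f_i)^2$, let $\ell$ be its length, and put
\begin{equation*}
e:=(3n-2)\lfloor\ell^{1/n}\rfloor-n.
\end{equation*}
By (\ref{colength}) and the assumption on $d$, we have
\begin{equation*}
e+2\ \leq\ (3n-2)\sqrt{10}\,\Bigl(\sum_i\tau(f_i)\Bigr)^{1/n}\ \leq\ d.
\end{equation*}
We move the points, the germs and the scheme by the automorphism given by Theorem \ref{charp}, and we keep the same notation. The contact classes are unchanged, and now $H^1(\mathbb{P}^n,\mathcal{I}_Z(e))=0$. For $i\geq 2$, the group $H^i(\mathcal{I}_Z(e+1-i))$ equals $H^i(\mathcal{O}_{\mathbb{P}^n}(e+1-i))$, which is zero. So $\mathcal{I}_Z$ is $(e+1)$--regular. By the Castelnuovo--Mumford theorem \cite[Lecture 14]{M}, the sheaf $\mathcal{I}_Z(e+1)$ is then generated by its global sections.

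\subsection*{Choice of the hypersurface}
Let $V$ be the set of polynomials $F\in R_{\leq d}$ which are congruent to $f_i$ modulo $\mathfrak{m}\,T(f_i)^2$ at each $P_i$. Since $Z$ imposes independent conditions, $V$ is a non--empty affine space with direction $H^0(\mathcal{I}_Z(d))$. By Lemma \ref{tougeron}, the germ at $P_i$ of every $F\in V$ is contact equivalent to $f_i$.

We view the elements of $V$ as forms of degree $d$. Let $P\in\mathbb{P}^n$ be different from all the $P_i$. There is a section of $\mathcal{I}_Z(e+1)$ which does not vanish at $P$. Its products with the forms of degree $d-e-1\geq 1$ realize all the $1$--jets at $P$. Hence the $F\in V$ which vanish to order at least $2$ at $P$ form an affine subspace of codimension $n+1$. As $P$ depends on $n$ parameters, a general $F\in V$ defines a hypersurface which is smooth outside $P_1,\ldots,P_r$.

Finally, the ideal $\mathfrak{m}\,T(f_i)^2$ and the derivatives of its elements lie in $\mathfrak{m}\,T(f_i)$, because $T(f_i)\subset\mathfrak{m}$. By Nakayama's lemma, $T(F)=T(f_i)$ at $P_i$. The direct sum of the Tjurina algebras of $F$ is therefore a quotient of $H^0(\mathcal{O}_Z)$, and the forms of degree $d$ map onto it. This completes the proof of Theorem \ref{sing}.

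\end{document}
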